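\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\cl}{\mathrm{class}}
\newcommand{\tsa}{t_{\mathrm{SA}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Top-$k$ Close Consecutive Occurrences\\ in Optimal Time and Sublinear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two occurrences of a pattern $P$ in a string $S$ are consecutive if $P$ does not occur between them. Bille, G{\o}rtz, Pedersen, Rotenberg and Steiner introduced the problem of indexing $S$ so that, given $P$ and $k$, we can report the $k$ closest such pairs. For $|S|=n$ and $|P|=m$, they obtained optimal $O(m+k)$ query time with $O(n\log n)$ words, and asked whether $O(n)$ words suffice. We show that optimal time does not even require linear space. Over an alphabet of size $\sigma$, we achieve $O(m+k)$ worst-case time with $O(n\log n/\sqrt{\log\log n}+n\sqrt{\log n\log\sigma})$ \emph{bits}. This is always $O(n)$ words. It is $o(n)$ words when $\sigma=n^{o(1)}$, which is exactly when any index of $o(n)$ words exists. We also give an index of $O(n\log\sigma)$ bits that spends polylogarithmic time per reported pair and has optimal query time for $m\ge\log^{2+\epsilon}n$. Our main tool is a way of rounding patterns at both ends, which lets many patterns share one encoding of the order of their distances.
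\end{abstract}

{\small\textbf{\textit{Keywords---}} String indexing, consecutive occurrences, compact data structures}

\section{Introduction}

A string index stores a string $S$ so that the occurrences of a query pattern $P$ can be found without scanning $S$. We consider queries that ask where the occurrences lie closest together. A \emph{consecutive occurrence} of $P$ is a pair of starting positions $i<j$ of $P$ with no starting position strictly between them. Its \emph{distance} is $j-i$. In the \emph{string indexing for top-$k$ close consecutive occurrences} problem (\textsc{Sitcco}) of Bille et al.~\cite{BGPRS}, a query consists of $P$ and an integer $k>0$. The answer is a set of $k$ consecutive occurrences of smallest distance, with ties broken arbitrarily, or all of them if there are fewer than $k$. For example, \texttt{a} occurs in \texttt{abracadabra} at positions $0,3,5,7,10$, and the answer for $k=2$ is $\{(3,5),(5,7)\}$.

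\subsection{Results and Techniques}

Let $n=|S|$ and $m=|P|$, and let the alphabet be $\{0,\dots,\sigma-1\}$ with $2\le\sigma\le n$. We use a word RAM with words of $\Theta(\log n)$ bits. The main theorem of~\cite{BGPRS} gives $O(m+k)$ query time with $O(n\log n)$ words. With $O(n)$ words, it gives $O(m+k^{1+\epsilon})$ or $O(m+k\log^{1+\epsilon}n)$ time. These are the best published bounds we know of, and the authors ask whether linear space and optimal time can be combined. We obtain optimal time with less than linear space. Note that the bounds below are in bits.

\begin{theorem}\label{thm:main}
Let $0<\epsilon\le1$ be a constant. The \textsc{Sitcco} problem can be solved with each of the following bounds.
\begin{enumerate}[(i)]
\item $O\big(n\log n/\sqrt{\log\log n}+n\sqrt{\log n\log\sigma}\big)$ bits and $O(m+k)$ query time. For constant $\sigma$, the space is $O(n\log n/\log\log n)$ bits.
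\item $O(n\log\sigma)$ bits and $O(m+k(\log_\sigma n)^2\log^\epsilon n)$ query time. For $m\ge\log^{2+\epsilon}n$, the time is $O(m+k)$.
\item $o(n)$ bits on top of any index that finds the suffix array interval of $P$ in time $t_P$ and returns a suffix array entry in time $\tsa$, and $O(t_P+m+k\,\tsa\log^{2+\epsilon}n)$ query time.
\end{enumerate}
Queries are deterministic and the time bounds are worst-case. In (i) and (ii), no separate copy of $S$ is needed.
\end{theorem}

Part (i) improves all three trade-offs of~\cite{BGPRS} for every alphabet, and it uses $o(n)$ words whenever $\sigma=n^{o(1)}$. This range cannot be extended. If $S=WW$, the answers for single letters with $k=n$ determine $W$, so every index needs $\Omega(n\log\sigma)$ bits on some input. The same argument shows that the space in (ii) is optimal. As in the linear space solutions of~\cite{BGPRS}, the pairs are reported in no particular order. Preprocessing takes polynomial time, which we do not optimize.

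There can be $\Theta(n\log n)$ different consecutive occurrences over all patterns, so we must spend $o(1)$ bits on each. We therefore share information between patterns that differ at their left end as well as at their right end. We align the patterns at a sparse set of \emph{anchors} in $S$, using the synchronizing sets of Kempa and Kociumaka~\cite{KK}.

For long patterns, the anchors turn a query into the problem of finding the smallest gaps among the points in a quadrant. Quadratically many pairs can form a gap, but few can form a gap that is smaller than both of its neighbors. We store these and reach the others by a heap search.

For short patterns, the hard case is when $k$ is a large fraction of the number of occurrences. We round such a pattern to a substring, its \emph{host}, that does not occur much more often. A telescoping argument shows that the hosts have few occurrences in total. We cut the occurrences of each host into small chunks and store the relative order of all distances within a chunk in less than a word. Table lookups mark the relevant occurrences, and we then convert all marks to positions in one batch.

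\subsection{Related Work}

Navarro and Thankachan~\cite{NT} report the consecutive occurrences with distance in a query interval, in optimal time and $O(n\log n)$ words. Radoszewski~\cite{Rad} obtains linear space for overlapping consecutive occurrences of bounded distance. Akram and Mieno study queries restricted to a substring~\cite{AM1} and clusters of close occurrences~\cite{AM2}, both in superlinear space. Consecutive occurrences of two patterns are treated in~\cite{BGPS,GGSS}.

Indexes of $o(n)$ words are known for some neighboring problems. Munro et al.~\cite{MNNST} rank documents by their closest pair of occurrences, using $o(n)$ bits on top of a compressed suffix array. There, only one pair per document matters. Pissis and Thankachan~\cite{PT}, building on Bals et al.~\cite{Bals}, \emph{count} the consecutive occurrences within a fixed distance in $O(m)$ time and $O(n\log\sigma+n(\log\log n)^2)$ bits. Like them, we treat frequent and rare patterns separately.

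We use several other known ideas. Storing a small set of candidate pairs is the standard approach to range closest-pair queries, see~\cite{XLRJ}. Counting the orderings of sums by means of hyperplane arrangements goes back to work on sorting $X+Y$~\cite{Fredman}, and is used for encodings in~\cite{Cabello}. Matching outwards from an anchor and grouping periodic fragments by their roots are standard in applications of synchronizing sets. Further tools are credited where they appear.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and collects tools. Section~\ref{sec:long} handles long patterns. Section~\ref{sec:compact} adds a simple encoding for short patterns and proves parts (ii) and (iii) of Theorem~\ref{thm:main}. Section~\ref{sec:optimal} proves part (i).

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. We write $\lambda=\log n$ and $\ell=\log\log n$ and assume that $n$ is sufficiently large. Throughout, $\delta\in(0,1)$ is an arbitrary constant. Let $S[i,e)=S[i]\cdots S[e-1]$. The set of starting positions of $P$ is $\Occ(P)$, and $\occ(P)=|\Occ(P)|$.

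\paragraph{Gaps}
A \emph{gap} of a set $X$ of integers is a pair $i<j$ of neighboring elements of $X$, and its \emph{length} is $j-i$. We order pairs by length and then by left endpoint. Let $\Top_k(X)$ be the $k$ smallest gaps of $X$, or all gaps if there are fewer. For a query $(P,k)$ we may assume $1\le k<\occ(P)$. A \emph{candidate set} for the query is a subset of $\Occ(P)$ that contains all endpoints of $\Top_k(\Occ(P))$.

\begin{lemma}\label{lem:cand}
Given a candidate set $C$ in sorted order, we can answer the query in $O(|C|)$ time.
\end{lemma}
\begin{proof}
The gaps in $\Top_k(\Occ(P))$ are gaps of $C$. Any other gap of $C$ is either a larger gap of $\Occ(P)$, or strictly contains a gap of $\Occ(P)$ with an endpoint outside $C$. In both cases it is larger than every gap in $\Top_k(\Occ(P))$. Hence $\Top_k(C)=\Top_k(\Occ(P))$, and we find this set by linear time selection~\cite{Blum}.
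\end{proof}

\paragraph{Basic data structures}
We use static dictionaries with linear space and constant query time~\cite{FKS}, bit vectors with constant time rank and select, and the following results. All shared lookup tables take $o(n)$ bits.
\begin{itemize}
\item The \emph{Elias--Fano code} stores an increasing sequence of $s$ integers from $[0,u)$ in $O(s\log(2u/s)+\lambda)$ bits, with constant time access~\cite{Elias,GV}.
\item A \emph{compressed bit vector} of length $s$ with $r$ ones takes $\log\binom sr+O(s\ell/\lambda+\lambda)$ bits and can be unpacked in $O(1+s/\lambda)$ time~\cite{RRR}.
\item A \emph{monotone hash function} for a set of $s$ positions takes $O(s\ell+\lambda)$ bits and returns the rank of any member in constant time~\cite{BBPV}.
\item \emph{Heap selection} finds the $k$ smallest nodes of a heap-ordered tree of constant degree in $O(k)$ time, if the children of a node can be generated in constant time~\cite{Frederickson}.
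\end{itemize}

\paragraph{Suffix arrays}
The suffix array $\SA$ lists the suffixes of $S\$$ in lexicographic order, so $\Occ(P)$ occupies an interval of $\SA$. With $O(n\log\sigma)$ bits, this interval can be found in $O(m)$ time~\cite{BN} and an entry of $\SA$ in $O(\lambda^\delta)$ time~\cite{GV}. We also need the following simple case of the technique in~\cite{GV,Rao}.

\begin{lemma}\label{lem:sa}
The suffix array can be stored in $O(n\sqrt{\lambda\log\sigma})$ bits with constant time access.
\end{lemma}
\begin{proof}
Let $h=\lceil\sqrt{\log_\sigma n}\rceil$, and sample position $n$ and all multiples of $h$. For each rank $r$, store the distance $d<h$ from $i=\SA[r]$ to the first sampled position at or after $i$. For each $d$, mark the ranks with this distance in a bit vector. Store the entries with $d=0$ explicitly. For fixed $d>0$, the pairs $(S[i,i+d),\SA^{-1}[i+d])$ increase with $r$ and come from a universe of size $\sigma^d(n+1)$. Store them with the Elias--Fano code. One access gives the rank of the sampled position $i+d$, and hence $i$. The space is $O(nh\log\sigma+n\lambda/h)$ bits.
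\end{proof}

\paragraph{Anchors}
We use synchronizing sets in the following form.

\begin{lemma}[Kempa and Kociumaka~\cite{KK}]\label{lem:sync}
For every integer $1\le\tau\le n/2$ there is a set $A\subseteq[0,n-2\tau]$ of size $O(n/\tau)$ with two properties. First, whether a position $z\le n-2\tau$ is in $A$ depends only on $S[z,z+2\tau)$. Second, for $i\le n-3\tau+1$, the set $A\cap[i,i+\tau)$ is empty if and only if $S[i,i+3\tau-1)$ has a period of at most $\tau/3$.
\end{lemma}

We call the elements of $A$ \emph{anchors}. A string $P$ is \emph{anchored} if, for some $i\in\Occ(P)$, there is an anchor in $[i,i+|P|-2\tau]$. By the first property this then holds for all occurrences, and the first such anchor always has the same offset from $i$. We denote this offset by $a(P)$ and put $c(P)=|P|-a(P)\ge2\tau$.

If $P$ occurs, has length at least $3\tau$, and is not anchored, then it has a period of at most $\tau/3$. Indeed, each of its substrings of length $3\tau-1$ has such a period. Successive substrings overlap in $3\tau-2$ characters, so their smallest periods agree by the periodicity lemma~\cite{FW}.

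\section{A Solution for Long Patterns}\label{sec:long}

We first solve a geometric problem. We then reduce both anchored and periodic patterns to it.

\subsection{Smallest Gaps in a Quadrant}

Let $U$ be an integer with $\lambda\le U\le2n$. We are given $s$ points. Each has integer \emph{coordinates} $(x,y)\in[0,U]^2$ and a distinct \emph{position} in $[0,n)$. For a query $(a,c)\in[0,U]^2$, a point is \emph{active} if $x\ge a$ and $y\ge c$.

\begin{claim}\label{cl:rect}
Number the points $1,\dots,s$ in any way. The queries with at least two active points can be partitioned into $O(s)$ rectangles, such that the two lowest-numbered active points are the same throughout each rectangle.
\end{claim}
\begin{proof}
Insert the points in order of decreasing $x$. An inserted point is \emph{eligible} at $c$ if $y\ge c$. Let $f(c)$ and $g(c)$ be the lowest and second lowest eligible numbers, or $\infty$ if they do not exist. Both functions are nondecreasing. We maintain a partition of the $c$-axis into intervals, called pieces, on which $(f,g)$ is constant. A piece together with its lifetime gives a rectangle, so it suffices to count the pieces created.

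Inserting point $r$ changes the pair exactly on the interval $I=\{c\le y_r: g(c)>r\}$, where the new pair consists of $f(c)$ and $r$. Let $f_1<\dots<f_d$ be the values of $f$ on $I$ before the insertion. We create $d$ pieces inside $I$ and at most two shortened pieces next to it. Consider $f_i$ with $1<i<d$. It is eligible where $f=f_1$, so there $f_i\ge g>r$. It is not eligible where $f=f_d$, so its $y$-coordinate is less than $y_r$. Thus $f_i$ is never again a value of $f$. Charging its piece to it, we create at most $5s$ pieces in all insertions.
\end{proof}

\begin{lemma}\label{lem:quad}
Name the points by the ranks of their positions, and suppose that the position of a named point is available in constant time. There is a data structure of $O(sU^\delta+\lambda)$ bits that, given $(a,c)$, reports the $k$ smallest gaps of the active positions in $O(k)$ time. It also finds the next active point after a given point in constant time.
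\end{lemma}
\begin{proof}
First assume $s\le U^3$. Then names and pointers fit in fields of $O(\log U)$ bits. Let $\Delta=\Theta(U^{\delta/4})$ be a power of two. We store sets of keys from a universe of size $U^{O(1)}$ in $\Delta$-ary tries of constant height, where each slot of a node also records the nearest key on either side. This supports lookup, predecessor and successor in constant time, with $O(\Delta)$ fields per key.

Consider a complete $\Delta$-ary tree of constant height over the coordinate values. Its nodes are the \emph{basic intervals}. A \emph{tail} is the union of a node and its right siblings. Every interval is a disjoint union of $O(\Delta)$ basic intervals, and every value lies in $O(1)$ of them. Every range $\{x\ge a\}$ is a union of $O(1)$ tails, and every value lies in $O(\Delta)$ tails.

\emph{Neighbors.} For each point $r$ and each pair of tails $I,I'$ with $(x_r,y_r)\in I\times I'$, store the key $(I,I',r)$. A query quadrant is a union of $O(1)$ such products. So $O(1)$ searches give the next or previous active point.

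\emph{Local minima.} Call a gap a local minimum if it is smaller than the gaps adjacent to it. Build a balanced binary tree on the points in order of position. For an internal node $\nu$, let $\mu_\nu$ be a real number strictly between the positions of its two halves. Number the points of $\nu$ by increasing distance from $\mu_\nu$ and apply Claim~\ref{cl:rect}. Keep the rectangles whose two points lie on opposite sides of $\mu_\nu$. These two points form a gap for every query in the rectangle. We keep $O(s\log(2s))$ rectangles in total.

Every local minimum arises in this way. Let its length be $d$ and let $\nu$ be the lowest common ancestor of its endpoints. Both endpoints are at distance less than $d$ from $\mu_\nu$. The adjacent gaps have length at least $d$, so all other active points are at distance more than $d$ from $\mu_\nu$.

Split each kept rectangle into $O(\Delta^2)$ products of basic intervals. For each product that occurs, store a sorted list of its pairs, and keep the lists in a trie. A query lies in $O(1)$ products. Their lists contain only gaps, contain no gap twice, and include all local minima. The space so far is $O(s\Delta^3\log^2U)=O(sU^\delta)$ bits.

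\emph{Selection.} A query defines a tree with one node for each entry of these lists and one node for each gap. The parent of an entry is the preceding entry of its list. The smallest list head is the root and is the parent of the other heads. The parent of a local minimum is its entry. The parent of any other gap is its smallest adjacent gap. This tree is heap-ordered and has constant degree, and neighbor searches generate the children of a node in constant time. Each gap is represented at most twice. We select the $2k$ smallest nodes, discard the list entries, and select the $k$ smallest remaining gaps.

If $s>U^3$, cut the points into blocks of $U^3$ consecutive points and build the structure for each block. For each query $(a,c)$, store the first active point after each block. Also store one sorted list holding the smallest gap within each block and all gaps that cross block boundaries. This takes $O(U^2\cdot s/U^3)$ words, which is $O(s)$ bits. Hang the tree of each block below its entry in this list. Now each gap is represented at most three times, and we proceed as before with $3k$ nodes, keeping the entries of crossing gaps.
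\end{proof}

\subsection{Anchored Patterns}

In a compact trie, the \emph{size} of a node $v$ is the number of leaves below it, and $\cl(v)$ is the logarithm of the size, rounded down. At most one child of $v$ has the class of $v$, so the nodes of equal class form disjoint paths. We call the top of such a path its \emph{apex}. A leaf lies below $O(\lambda)$ apexes. The next lemma adapts the skip pointers of~\cite{Chazelle,CLP} to unbalanced trees.

\begin{lemma}\label{lem:access}
Let the $s\le n$ leaves of a compact trie carry distinct positions. With $O(s\lambda^{1+\delta})$ bits we can return the $r$th smallest position below any apex in constant time.
\end{lemma}
\begin{proof}
Let $D=\lceil\lambda^\delta\rceil$. Call $v$ an $e$-node if it is the root or if $\lfloor\cl(\cdot)/D^e\rfloor$ differs between $v$ and its parent. The $0$-nodes are the apexes, every $(e+1)$-node is an $e$-node, and for $e>1/\delta$ only the root is an $e$-node. The root stores its positions in order. An $e$-node $v$ that is not an $(e+1)$-node points to its nearest ancestor $v'$ that is one. It stores the ranks of its positions among those of $v'$ with the Elias--Fano code. A query reaches the root in $O(1)$ steps.

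The classes of $v$ and $v'$ differ by less than $D^{e+1}$, so the code uses $O(D^{e+1})$ bits per position. A leaf has at most $\lambda/D^e$ non-root $e$-nodes above it. Each of the $O(1)$ values of $e$ thus costs $O(s\lambda D)$ bits.
\end{proof}

\paragraph{Data structure}
Fix an integer $M$ with $\lambda\le M\le n$. We handle the patterns with $M\le m<2M$ that are anchored for $\tau=\lfloor M/3\rfloor$. Store the anchors in order. Store the compact trie $T$ of the reversed prefixes $S[0,z)$, $z\in A$, each followed by a terminator. For each apex $u$ of $T$, store the compact trie $T_u$ of the suffixes of $S\$$ that start at the anchors below $u$. Each node stores its string depth, its apex, and a dictionary of its children.

For each apex $v$ of $T_u$, form a point set whose positions are the anchors $z$ below $v$. The $x$-coordinate of $z$ is the string depth of its lowest ancestor on the path of $u$ in $T$. The $y$-coordinate is the string depth of its lowest ancestor on the path of $v$ in $T_u$. Cap both at $U=2M$. Store the points with Lemma~\ref{lem:quad}, and provide their positions by applying Lemma~\ref{lem:access} to $T_u$.

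\paragraph{Space analysis}
The tries $T_u$ have $O(|A|\lambda)$ nodes in total, and the point sets have $O(|A|\lambda^2)$ points. Since $M\ge\lambda$, the space is $O(n\lambda^2/M^{1-\delta})$ bits.

\paragraph{Algorithm}
Suppose that we know one occurrence of $P$. A binary search in $A$ decides whether $P$ is anchored and gives $a=a(P)$ and $c=c(P)$. Find the locus $u'$ of the reverse of $P[0,a)$ in $T$, and let $u$ be its apex. Find the locus $v'$ of $P[a,m)$ in $T_u$, and let $v$ be its apex. Both loci exist, so it suffices to follow branching characters. Query the point set of $v$ with $(a,c)$ and subtract $a$ from the reported positions. The time is $O(\lambda+m+k)=O(m+k)$.

\paragraph{Correctness}
A point is active exactly when its anchor $z$ is below both $u'$ and $v'$, that is, when $P$ occurs at $z-a$. Every occurrence of $P$ has this form.

\subsection{Periodic Patterns}

\begin{lemma}\label{lem:per}
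Let $\max(\lambda,3\tau)\le U\le2n$. There is a data structure of $O((n/\tau)(U^\delta+\lambda))$ bits for the patterns with $3\tau\le m\le U$ and a period of at most $\tau/3$. Given $m$ and one occurrence of the pattern, it answers a query in $O(k)$ time.
\end{lemma}
\begin{proof}
A \emph{run} is a fragment of $S$ of length at least $3\tau$, with smallest period $p\le\tau/3$, that cannot be extended with period $p$. Its \emph{root} is the least rotation of its first $p$ characters. The root occurs in the run at intervals of exactly $p$. By the periodicity lemma, two runs overlap in fewer than $2\tau/3$ positions. So there are $O(n/\tau)$ runs, and each block of $\tau$ positions meets $O(1)$ of them. We list these for each block. For each run we store its endpoints, its period, and the first occurrence of its root.

For each root we store one point set with Lemma~\ref{lem:quad}. A run $S[i,e)$ with this root contributes the first three occurrences $z$ of the root in it, with coordinates $(z-i,\min(U,e-z))$. Positions are stored explicitly, and runs and points are linked to each other.

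Let $p$ be the smallest period of $P$. Every occurrence of $P$ lies in a unique run. All these runs have period $p$ and the same root. From the given occurrence we find, in constant time, the point set of this root and the offset $a<p$ of the root in $P$. For the query $(a,m-a)$, a point $z$ is active exactly when $P$ occurs at $z-a$ within the run of $z$. Let $Y\subseteq\Occ(P)$ be the set of these positions $z-a$.

The occurrences of $P$ in a run form a progression with difference $p$. Its first term corresponds to the first or second occurrence of the root. So $Y$ contains an initial part of each progression, including the first two terms as far as they exist. Call a run \emph{crowded} if it contains two or more occurrences. Every gap of $\Occ(P)$ has length at least $p$, with equality exactly when both occurrences are in the same run.

Compute $\Top_{4k}(Y)$. If it has $k$ gaps of length $p$, report them. Otherwise it contains all gaps of $Y$ of length $p$. It therefore reveals all crowded runs, and there are fewer than $k$ of them. The sets $Y$ and $\Occ(P)$ have the same gaps starting in runs that are not crowded. Fewer than $3k$ gaps of $Y$ start in crowded runs, so we have found the $k$ smallest gaps of the former kind. Next, list the gaps of length $p$ in the crowded runs, stopping after $k$ in total. For each crowded run, also list the gap from its last occurrence to the next occurrence, if there is one. The last occurrence is found by arithmetic, and the next is given by the first active point after the three points of the run. Finally, select the $k$ shortest of these $O(k)$ gaps of $\Occ(P)$.
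\end{proof}

Given a threshold $L$, we build the anchored and periodic structures for $M=L,2L,4L,\dots$ up to $n$, with $\tau=\lfloor M/3\rfloor$ and $U=2M$. The space bounds form a geometric series, and we obtain the following result.

\begin{lemma}\label{lem:long}
For any integer $L\ge\lambda$ there is a data structure of $O(n\lambda^2/L^{1-\delta})$ bits that, given a pattern of length $m\ge L$ and one of its occurrences, answers a query in $O(m+k)$ time.
\end{lemma}

\section{A Compact Space Solution}\label{sec:compact}

For short patterns, we record where the endpoints of the smallest gaps lie in the suffix array.

\begin{lemma}\label{lem:marks}
Let $t\ge1$. For a pattern $P$ we can store $O(\occ(P)\log(2t)/t)$ bits, called its \emph{$t$-marks}, with the following property. Given the suffix array interval of $P$ and $k\le\occ(P)/t$, we obtain a candidate set of size $O(k)$ using $O(k)$ time and $O(k)$ suffix array accesses. The $t$-marks of all patterns of one length can be stored in $O(n\log(2t)/t)$ bits and located in constant time.
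\end{lemma}
\begin{proof}
Let $s=\occ(P)$. If $s<t$, store nothing. Otherwise, for each power of two $\kappa<2s/t$, take the at most $2\kappa$ endpoints of $\Top_\kappa(\Occ(P))$. Sort their offsets in the suffix array interval, and write their number and their successive differences with Elias $\gamma$-codes. By concavity this takes $O(\kappa\log(8s/\kappa))$ bits. The sum over $\kappa$ is $O(s\log(2t)/t)$. A query decodes the sets in order until $\kappa\ge k$, reading $O(k)$ codes.

Patterns of equal length have disjoint intervals. So we allot $O(\log(2t)/t)$ bits per suffix array entry in one bit array, and write the marks of $P$ in the part that corresponds to its interval.
\end{proof}

\subsection{Data Structure}
For a parameter $1\le g\le\lambda^2$, let $L=\lceil g\lambda\rceil$. Store the structure of Lemma~\ref{lem:long}, with $\delta/3$ in place of $\delta$, and the $g^2$-marks for all lengths below $L$. The space is $O(n\lambda^{1+\delta}/g+nL\ell/g^2)=O(n\lambda^{1+\delta}/g)$ bits.

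\subsection{Algorithm}
Find the suffix array interval of $P$. If $m\ge L$, fetch one occurrence and apply Lemma~\ref{lem:long}, in $O(\tsa+m+k)$ time. Otherwise, use the marks if $k\le\occ(P)/g^2$, and fetch all occurrences if not. Either way we get a candidate set of size $O(kg^2)$. We sort it in $O(\ell)$ time per element~\cite{Han} and apply Lemma~\ref{lem:cand}. This takes $O(kg^2(\tsa+\ell))$ time.

Let $\delta=\epsilon/5$. The choice $g=\lambda^{1+2\delta}$ gives Theorem~\ref{thm:main}(iii). The choice $g=\lambda^{1+\delta}/\log\sigma$, with the indexes of~\cite{BN,GV} and $\tsa=O(\lambda^\delta)$, gives Theorem~\ref{thm:main}(ii).

\section{A Sublinear Space Solution with Optimal Time}\label{sec:optimal}

We now prove Theorem~\ref{thm:main}(i). We store the index of~\cite{BN} and the suffix array of Lemma~\ref{lem:sa}, in $O(n\sqrt{\lambda\log\sigma})$ bits. Set
\[
K=\lceil\lambda^{0.1}\rceil,\qquad L=\lceil\lambda^{1.02}\rceil,\qquad \Lambda=\lceil\lambda^{10}\rceil .
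\]
Let $\tau=\Theta(\lambda^{0.7})$ be a power of two. In this section, anchors refer to this $\tau$. We call a space bound \emph{negligible} if it is $O(n\lambda^{0.999})$ bits.

A string is \emph{frequent} if it has at least $\Lambda$ occurrences, and \emph{rare} otherwise. There are $O(nL/\Lambda)$ frequent strings shorter than $2L$. We give each a record of $O(1)$ words with flags and pointers to its data. The records take negligible space, and a dictionary finds a record from the length and suffix array interval of its string.

\subsection{Reduction to Dense Queries}\label{sec:reduce}

We first remove several kinds of queries, each in optimal time and negligible space.

\paragraph{Long patterns}
For $m\ge L$ we use Lemma~\ref{lem:long} with $\delta=0.01$. This takes $O(n\lambda^{0.991})$ bits.

\paragraph{Rare patterns}
We use the structure of Bille et al.~\cite[Section~3]{BGPRS} on each maximal subtree of the suffix tree with fewer than $\Lambda$ leaves. On a subtree with $s$ leaves, it consists of persistent sorted lists with $O(s\log(2s))$ fields. It reports the $k$ smallest gaps below a node in $O(k)$ time by traversing a list. We name leaves by their offsets in the suffix array interval of the subtree, so that each field takes $O(\ell)$ bits. We allot $O(\ell^2)$ bits per leaf and mark the boundaries of the intervals in a bit vector, which gives the address of each structure. A node is the highest one with its leftmost leaf or the highest one with its rightmost leaf. So two local pointers per leaf suffice to find the locus of $P$ from its interval. The space is $O(n\ell^2)$ bits.

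\paragraph{Small $k$ and sorting}
For each frequent $P$ shorter than $L$, store its $\lceil\sqrt{\occ(P)}\rceil$ smallest gaps in order. This takes $O(nL\lambda/\sqrt\Lambda)$ bits and lets us assume $k>\sqrt{\occ(P)}$.

For each $i$ with $\Lambda\le2^{2^i}\le n^2$, consider the maximal subtrees of the suffix tree with at most $2^{2^i}$ leaves. For those with at least $\Lambda$ leaves, store a monotone hash function on their positions. This takes $O(n\ell^2)$ bits in total. Taking the least $i$ with $2^{2^i}\ge\occ(P)$ gives a function that maps $\Occ(P)$ into $[0,\occ(P)^2)$ and preserves order. The record of $P$ points to it. Four passes of radix sort then sort any $O(k)$ occurrences in $O(k+\sqrt{\occ(P)})=O(k)$ time. By Lemma~\ref{lem:cand}, it now suffices to produce an \emph{unsorted} candidate set in $O(k)$ time.

\paragraph{Three further cases}
For $m<3\tau$ we use $1$-marks, in $O(n\tau)$ bits. For $k\le\occ(P)/K$ we use $K$-marks, in $O(nL\ell/K)$ bits. For the remaining patterns that are not anchored we use Lemma~\ref{lem:per} with $U=L$, in $O(n\lambda/\tau)$ bits.

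\medskip
Call $P$ \emph{critical} if it is frequent, anchored, and shorter than $L$. We are left with the \emph{dense} queries, where $P$ is critical and $k>\occ(P)/K$.

\subsection{Rounding Patterns}

Let $R$ be anchored and let $d\le\tau$ be a power of two. The \emph{rounding} $R^{(d)}$ is obtained by deleting $a(R)\bmod d$ characters from the front of $R$ and $c(R)\bmod d$ characters from the back. Since $d$ divides $2\tau$, this string is anchored, and its values $a$ and $c$ are those of $R$ rounded down to multiples of $d$. In particular, $(R^{(d)})^{(d')}=R^{(d')}$ for $d\le d'$. We say that $R$ is \emph{$d$-aligned} if $R^{(d)}=R$.

For a position $i$, let $a(i)$ be the distance to the first anchor at or after $i$. Call $i$ a \emph{$d$-start} if $a(i)$ is defined and divisible by $d$. There are at most $n/d+|A|=O(n/d)$ such positions. If $d$ divides $a(R)$, then all occurrences of $R$ are $d$-starts. Hence the $d$-aligned strings shorter than $2L$ have $O(nL/d^2)$ occurrences in total.

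Define $F(i,e)=\log\occ(S[i,e))$ for $i\le e\le n$, and $F(i,e)=0$ for $e>n$. Then $0\le F\le\log(n+1)$, and $F$ is nondecreasing in $i$ and nonincreasing in $e$. The key lemma bounds the total effect of rounding on the numbers of occurrences.

\begin{lemma}\label{lem:round}
Let $p,q\le d\le\tau$ be powers of two. Summing over all anchored strings $R$ with $p\mid a(R)$ and $q\mid c(R)$, we have
\[
\sum_R\occ(R)\log\frac{\occ(R^{(d)})}{\occ(R)}=O\Big(\frac{n\lambda d}{pq}\Big).
\]
\end{lemma}
\begin{proof}
Each occurrence $S[i,e)$ of such a string contributes $F(i',e')-F(i,e)$, where $i'=i+(a(i)\bmod d)$ and $e-d<e'\le e$. Since $c(R)\ge2d$, we have $e-2d\ge i'$. For each of the $q$ integers $f\in(e-d-q,\,e-d]$, monotonicity gives
\[
F(i',e')-F(i,e)\le\big[F(i',f)-F(i,f)\big]+\big[F(i,e-2d)-F(i,e)\big].
\]
We average over $f$ and sum each bracket over all occurrences.

For the second bracket, fix $i$. The relevant values of $e$ are congruent modulo $q$, so the intervals $[e-2d,e)$ cover each point at most $2d/q$ times. The sum therefore telescopes to $O(\lambda d/q)$. Since $i$ is a $p$-start, there are $O(n/p)$ choices of $i$.

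For the first bracket, each pair $(i,f)$ arises from at most one $e$. Fix $f$. An interval $[i,i')$ has length less than $d$ and contains no anchor. The intervals covering a given point thus have the same next anchor, and their left ends are congruent modulo $p$. Hence each point is covered at most $d/p$ times, and the sum telescopes to $O(\lambda d/p)$. There are $O(n)$ choices of $f$, and averaging divides the total by $q$.
\end{proof}

\paragraph{Hosts}
Let $b$ be a power of two with $2\le b\le\ell$, to be chosen later. Put $d_0=1$ and $d_j=2^{j-1}b$ for $1\le j\le J$, where $d_J=\tau$. For $j<J$, a $d_j$-aligned string $R$ is \emph{$j$-steep} if
\[
\occ(R^{(d_{j+1})})>K^{1/(2(j+1)^2)}\,\occ(R).
\]
The \emph{level} of a critical pattern $P$ is the least $j$ for which $P^{(d_j)}$ is $j$-steep, or $J$ if there is none. Its \emph{host} is $R=P^{(d_j)}$ for this $j$. The exponents above sum to less than $1$, so
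\begin{equation}\label{eq:host}
\occ(P)\le\occ(R)\le K\,\occ(P).
\end{equation}
Let $W_j$ be the total number of occurrences of the distinct hosts of level $j$. Since $\log K=\Theta(\ell)$, Lemma~\ref{lem:round} with $p=q=d_j$ and $d=d_{j+1}$ gives $W_j=O(n\lambda(j+1)^2d_{j+1}/(\ell d_j^2))$ for $j<J$. Moreover, $W_J=O(nL/\tau^2)=O(n)$. Therefore
\begin{equation}\label{eq:weight}
W_0=O\Big(\frac{n\lambda b}{\ell}\Big)\qquad\text{and}\qquad\sum_{j=1}^JW_j=O\Big(\frac{n\lambda}{b\ell}\Big).
\end{equation}
We will spend $O(1)$ bits per occurrence at level $0$ and $O(\ell)$ bits per occurrence at the other levels.

\subsection{Locating Marked Occurrences}

We cannot afford to store the positions of the hosts. Instead we recover many positions at once, which is fast for all but a few hosts. Call an anchored string $R$ \emph{slow} if
\begin{equation}\label{eq:slow}
\sum_{i\in\Occ(R)}\big(F(i,i+|R|)-F(i,i+|R|+\tau)\big)>\occ(R)\,\lambda/K^2 .
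\end{equation}

\begin{lemma}\label{lem:slow}
The critical patterns with a slow host have $O(n\tau K^2\ell)$ occurrences in total.
\end{lemma}
\begin{proof}
Fix $d=d_j$ and sum the left side of~\eqref{eq:slow} over all $d$-aligned strings. By telescoping, each $d$-start contributes $O(\lambda\tau/d)$. So the slow $d$-aligned strings have $O(n\tau K^2/d^2)$ occurrences. An occurrence of $R$ extends in at most $d^2$ ways to an occurrence of a pattern $P$ with $P^{(d)}=R$. Each of the $O(\ell)$ levels thus contributes $O(n\tau K^2)$.
\end{proof}

A \emph{mask} for a set of positions is a packed bit vector with one bit per position, in increasing order. The next proof uses a wavelet tree~\cite{GGV}, and splits masks in the way that fast wavelet tree constructions split sequences~\cite{BGKS,MNV}.

\begin{lemma}\label{lem:locate}
There is a data structure of $O(n\lambda/b)$ bits for the following task. Let $R$ be frequent, $b$-aligned, shorter than $L$, and not slow. Given the record of $R$ and a mask for $\Occ(R)$ with $h$ ones, report the marked positions in $O(h+\occ(R)/K^2)$ time.
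\end{lemma}
\begin{proof}
An \emph{exit} is a frequent anchored string $Q$ with $|Q|<L+\tau$, $b\mid a(Q)$ and $\tau\mid c(Q)$. We first provide constant time access to the $r$th occurrence of any exit. The $\tau$-aligned exits store their sorted occurrences explicitly, in $O(nL\lambda/\tau^2)$ bits. Each occurrence of another exit $Q$ contains an occurrence of the exit $Q^{(\tau)}$ at a fixed offset. We store the ranks of these in $\Occ(Q^{(\tau)})$ with the Elias--Fano code. The exits have $O(nL/(b\tau))$ occurrences. By Lemma~\ref{lem:round} with $p=b$ and $q=d=\tau$, the codes take $O(n\lambda/b)$ bits.

Next, take the compact trie of the suffixes of $S\$$ that begin at $b$-starts. The leaves below the locus of $R$, or of an exit, are exactly the occurrences of that string. Replace the edges leaving each node by a full binary tree, so that a child of size $s'$ of a node of size $s$ is at most $\log(s/s')+1$ levels below it. Such a tree exists by Kraft's inequality. Call a node \emph{small} if its size is less than $\Lambda$. Remove everything below small nodes and below trie nodes of string depth at least $L+\tau$. Sizes still refer to the tree before this removal.

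Each remaining small node stores its positions in order, which takes $O(n/b)$ words in total. Each internal node stores a compressed bit vector telling, for each of its positions in order, which child contains it. The locus of an exit is flagged and points to the record of one such exit. The record of $R$ points to the locus of $R$.

Each position belongs to $O(L+\lambda)=O(L)$ nodes. So the bit vectors have total length $O(nL)$, and there are $O(nL/\Lambda)$ nodes. The product of the binomial coefficients of all bit vectors is a multinomial coefficient on $O(n/b)$ elements. Hence the tree takes $O(n\lambda/b+nL\ell/\lambda)=O(n\lambda/b)$ bits.

To answer a query, start at the locus of $R$. At a node that is small or flagged, scan the mask and report each marked position in constant time. At any other node, of size $s\ge\Lambda$, unpack the bit vector, split the mask into masks for the two children, and recurse. With a table that processes $\lfloor\lambda/4\rfloor$ bits at a time, a split takes $O(s/\lambda)$ time.

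Consider $i\in\Occ(R)$ and let $e=i+|R|$. Extend this occurrence to the right, by fewer than $\tau$ characters, until its value $c$ is divisible by $\tau$. The extension is an exit, or is rare, or passes the end of $S$ and so leads to a leaf. In each case $i$ stops within $\tau$ trie edges. It therefore takes part in at most $\tau+F(i,e)-F(i,e+\tau)$ splits. Since $R$ is not slow, all splits take $O(\occ(R)(\tau/\lambda+1/K^2))=O(\occ(R)/K^2)$ time. Scanning the final masks takes $O(h+\occ(R)/\lambda)$ time, plus constant time per split.
\end{proof}

\subsection{Data Structure}

We store the structures of Section~\ref{sec:reduce} and Lemma~\ref{lem:locate}. A critical pattern that has level $0$ or a slow host stores its $1$-marks, reached from its record. We call the other critical patterns \emph{guests}. The host of a guest satisfies the conditions of Lemma~\ref{lem:locate}.

\paragraph{Labels}
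Fix a host $R$ that has guests. Each guest has the form $P=uRv$, where $u$ and $v$ are the parts deleted by rounding, so $|u|,|v|<\tau$. Let $X_P=\{i+|u|:i\in\Occ(P)\}\subseteq\Occ(R)$. For fixed $|u|$ and $|v|$, these sets are disjoint. By~\eqref{eq:host}, $R$ therefore has at most $K\tau^2$ guests.

Order $\Occ(R)$ lexicographically in two ways: by the reversed text before each occurrence, and by the text after it. Each $X_P$ is the intersection of an interval of the first order with an interval of the second. The ends of these intervals cut each order into $O(K\tau^2)$ parts, which we number in order. The \emph{label} of an occurrence is its pair of part numbers, and takes $O(\ell)$ bits. Now $X_P$ consists of the occurrences whose labels lie in a rectangle. The record of $P$ stores this rectangle, the length $|u|$, and a pointer to $R$.

\paragraph{Chunks}
Cut $\Occ(R)$, in increasing order, into \emph{chunks} of $B=K^2$ positions, where the last may be shorter. The \emph{type} of a chunk $z_1<\dots<z_s$ consists of $s$ and the order of all index pairs $(i,j)$, $i<j$, by $z_j-z_i$ and then by $i$. It is determined by the signs of at most $B^4$ linear forms in $z_1,\dots,z_s$. Any $H\ge1$ linear forms on $\mathbb R^s$ take at most $(2\mathrm eH)^s$ sign patterns, see~\cite[Lemma~2.1]{KLM}. So there are $B^{O(B)}$ types, and we can number them with $O(B\ell)$ bits. For each chunk we store a \emph{descriptor} holding its type and its labels. A descriptor takes $O(B\ell)=o(\lambda)$ bits.

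\paragraph{Counts}
For each guest $P$, each power of two $\kappa$ with $\occ(P)/K<\kappa<2\,\occ(P)$, and each chunk of the host, we store a \emph{count}. It is the number of gaps in $\Top_\kappa(X_P)$ with both endpoints in the chunk.

\paragraph{Table}
One global table is indexed by a descriptor, a rectangle and a count $r$. Let $Z$ be the set of chunk elements with labels in the rectangle. The table returns a mask for the chunk that marks the endpoints of $\Top_r(Z)$ and the first and last elements of $Z$, if any. The labels determine $Z$ and the type determines the order of its gaps, so the mask is well defined.

\paragraph{Space analysis}
The table takes $2^{O(B\ell)}=n^{o(1)}$ bits. By~\eqref{eq:host}, the host of a guest $P$ has $O(\occ(P)/K)$ chunks. There are $O(\ell)$ values of $\kappa$ and a count takes $O(\ell)$ bits, so all counts take $O(nL\ell^2/K)$ bits. By Lemma~\ref{lem:slow}, the marks of patterns with slow hosts take $O(n\lambda^{0.9}\ell)$ bits. All of this is negligible.

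By~\eqref{eq:weight}, the descriptors take $O(n\lambda/b)$ bits, as does the structure of Lemma~\ref{lem:locate}. A pattern of level $0$ is its own host, so the marks of these patterns take $O(W_0)=O(n\lambda b/\ell)$ bits. We choose $b=\Theta(\sqrt\ell)$. Including the suffix array, the total space is
\[
O\big(n\lambda/\sqrt\ell+n\sqrt{\lambda\log\sigma}\big)\text{ bits.}
\]

For constant $\sigma$, we instead let $b$ be the largest power of two with $\sigma^{2b}\le K^{1/4}$, so that $b=\Theta(\ell)$. A $b$-aligned string $R$ equals $P^{(b)}$ for at most $b^2\sigma^{2b}$ patterns $P$. Each of these that has level $0$ occurs fewer than $\occ(R)/\sqrt K$ times. The $b$-aligned strings shorter than $L$ have $O(nL/b^2)$ occurrences. Hence $W_0=O(nL/K^{1/4})=O(n\lambda^{0.995})$, and the total space is $O(n\lambda/\ell)$ bits.

\subsection{Algorithm}

Find the suffix array interval of $P$. If the query is not dense, proceed as in Section~\ref{sec:reduce}. If $P$ stores its $1$-marks, take the candidate set from them. Otherwise $P=uRv$ is a guest. Let $\kappa$ be the least power of two with $\kappa\ge k$. For each chunk of $R$, look up its descriptor in the table, together with the rectangle of $P$ and the count for $\kappa$. Concatenate the results into a mask for $\Occ(R)$. Convert the mask to positions with Lemma~\ref{lem:locate} and subtract $|u|$ from each. Finally, sort the candidates as in Section~\ref{sec:reduce} and apply Lemma~\ref{lem:cand}.

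\paragraph{Correctness}
The counts for $\kappa$ are stored because $\occ(P)/K<k<\occ(P)$. Only elements of $X_P$ are marked. A chunk is a contiguous part of $\Occ(R)\supseteq X_P$, so the gaps of its set $Z$ are exactly the gaps of $X_P$ inside the chunk. If $r$ of them belong to $\Top_\kappa(X_P)$, they are the $r$ smallest, and their endpoints are marked. A gap of $X_P$ that joins two chunks goes from the last element of one set $Z$ to the first element of another, and these are marked as well. After the shift we thus have a candidate set for $(P,k)$.

\paragraph{Time analysis}
The search takes $O(m)$ time. By~\eqref{eq:host}, $\occ(R)/K^2\le\occ(P)/K<k$. So there are $O(k)$ chunks, and each takes constant time. The mask has at most $2\kappa$ ones plus two per chunk, which is $O(k)$. Locating, sorting and selecting therefore take $O(k)$ time each. This completes the proof of Theorem~\ref{thm:main}(i).

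\section{Conclusion and Open Problems}

We have shown that \textsc{Sitcco} has an index of $o(n)$ words with optimal query time for every alphabet size that admits an index of $o(n)$ words at all. With the optimal $O(n\log\sigma)$ bits, we need polylogarithmic time per pair, and constant time per pair for long patterns.

We have not determined the least space that allows optimal time. For constant alphabets we save a factor of $\log\log n$ over linear space, while the information-theoretic bound leaves room for a factor of $\log n$. Our method stops there because the type of a chunk must fit in a word. Do $O(n\log^{1-\epsilon}n)$ bits suffice for some $\epsilon>0$? It also remains open whether $O(n\log\sigma)$ bits allow $O(m+k\log^\epsilon n)$ time, as they do for ordinary pattern matching. By Lemma~\ref{lem:long}, both questions concern only patterns shorter than $\log^{2+\epsilon}n$.

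\end{document}
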